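\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The Swan groups of nilpotency class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we determine the $p$-groups $P$ of class two such that each finite group $G$ with Sylow $p$-subgroup $P$ has the same mod-$p$ cohomology as $N_G(P)$. The classification holds for a wider family, which for odd $p$ contains all $p$-groups with cyclic derived subgroup. For odd $p$ and arbitrary $P$, we show that the property is detected by the ring of universally stable elements.
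\end{abstract}

\maketitle

\section*{Introduction}
A finite $p$-group $P$ is a \emph{Swan group} \cite{MP} if restriction from $G$ to $N_G(P)$ is an isomorphism in mod-$p$ cohomology whenever $P$ is a Sylow $p$-subgroup of a finite group $G$. It is \emph{resistant} if it is normal in every saturated fusion system on $P$. Green and Minh \cite{GM} showed that $D_8$ and $p^{1+2}_+$ are the only extraspecial groups which are not Swan groups. They also showed that for these exceptions the ring $I(P)$ of universally stable elements is smaller than $H^*(P)^{O^p(\Out(P))}$.

In Theorem~\ref{theorem:main} we extend both assertions to a family of $p$-groups which we call admissible. It contains all groups of class two at every prime, and all groups with cyclic derived subgroup at odd primes. The exceptions are of four explicit types, and every other admissible group is resistant. For $p\geq5$ only one type occurs: an admissible group is a Swan group unless it has a direct factor isomorphic to a Sylow $p$-subgroup of $(\F_q^2)^m\rtimes\SL_2(q)$, for some $m\geq1$ and some power $q$ of $p$. The classification of the finite simple groups is not used.

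For odd $p$, the assertion about $I(P)$ needs no hypothesis on $P$ at all: by Theorem~\ref{theorem:stable}, equality of the two rings characterizes Swan groups. Our list of exceptions, on the other hand, does not extend to class three. For $p\geq5$, the number of directly indecomposable non-Swan groups of order $p^n$ is less than $n$ in class two, but at least $p^{n^3/54-O(n^2)}$ in class three: see Proposition~\ref{prop:three}.

The closest earlier result is due to Stancu \cite{Stancu02,Stancu06}, who treated the groups with $P'=\Phi(P)$ of order $p$, and the metacyclic groups of odd order. Other special families have been studied, among them groups of rank two \cite{DRV,CG,Gautam} and minimal nonabelian groups \cite{MS}. For odd $p$, a group whose elements of order $p$ are central is a Swan group \cite{HP}. If these elements lie in $Z_{p-2}(P)$, then $N_G(P)$ controls fusion provided that $G$ is $p$-soluble \cite{GW}. Van Beek \cite{vanBeek} determined the reduced fusion systems on groups of class two. His theorem assumes that the fusion system has no nontrivial normal $p$-subgroup, and so does not decide which groups are resistant.

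All groups below are finite, and $H^*(G)$ means $H^*(G,\F_p)$. We write $Z_i(P)$ for the terms of the upper central series. We follow \cite{Gorenstein} for group theory and \cite{AKO} for fusion systems.

\section{Admissible and exceptional $p$-groups}
Put $e=p$ if $p$ is odd, and $e=4$ if $p=2$. For $p\geq5$ we call a $p$-group $P$ \emph{admissible} if
\begin{equation}\tag{$*$}\label{star}
[x,g]\in Z(P)\quad\text{whenever $x,g\in P$ and $x^e=[x,g]^e=1$.}
\end{equation}
For $p\leq3$ we ask for more: $P$ is admissible if every $x\in P'$ with $x^e=1$ lies in $Z(P)$. Thus groups of class at most two are always admissible. For odd $p$, so are the groups with $\Omega_1(P')\leq Z(P)$, and in particular those with $P'$ cyclic. For $p\geq5$, so are the groups with $\Omega_1(P)\leq Z_2(P)$.

We turn to the exceptions. Write $u_+(a)=\mat1a01$ and $u_-(a)=\mat10a1$. Let $q$ be a power of $p$, and let $M$ be an $\F_q$-vector space of dimension $m\geq1$. Then $\SL_2(q)$ acts on the space of columns $M\oplus M$. Given a $p$-group $X$ and an epimorphism $\chi\colon X\to\F_q$, we form $(M\oplus M)\rtimes_\chi X$ by letting $x\in X$ act as $u_+(\chi(x))$. When $\chi$ is the identity of $\F_q$ we denote this group by $E(q,m)$. It has order $q^{2m+1}$, and $E(p,1)$ is $D_8$ or $p^{1+2}_+$.

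One more construction is needed when $q\geq4$ is even. Let $R$ be a finite commutative local ring with residue field $\F_q$, whose maximal ideal $M$ is nonzero and has square zero. Set $\Gamma=\SL_2(R)$ if $q\geq8$. If $q=4$, let $\Gamma$ be the pullback of $\SL_2(R)$ and $\SL_2(5)$ over their common quotient $\SL_2(4)$. The kernel of $\SL_2(R)\to\SL_2(q)$ is elementary abelian, and we view it as a subgroup of $\Gamma$. It consists of the matrices $1+\mat dbcd$ with $b,c,d\in M$, and conjugation by $u_+(a)$ acts as
\begin{equation}\label{eq:adjoint}
(b,c,d)\longmapsto(b+a^2c,\;c,\;d+ac).
\end{equation}
From this formula and the action of the diagonal matrices one reads off the following facts. The group $\Gamma$ is perfect, and $O_2(\Gamma)$ is abelian. The centre $Z(\Gamma)$ is the group of scalars $1+M$, times $Z(\SL_2(5))$ if $q=4$. The group $\overline\Gamma=\Gamma/Z(\Gamma)$ is an extension of $M\oplus M$ by $\SL_2(q)$. The action here is twisted by the Frobenius map, which does not change the isomorphism type of the module over $\F_2$.

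For $r\in M$, let $\delta_r$ be the automorphism of $\Gamma$ given by conjugation with $\diag(1+r,1)$, acting trivially on the second coordinate if $q=4$. It fixes $Z(\Gamma)$ pointwise. Suppose that $T$ is a $2$-group and that
\[
\lambda\colon T\to M,\qquad \mu\colon Z(\Gamma)\to Z(T)\cap\ker\lambda
\]
are homomorphisms. Let $t\in T$ act on $\Gamma$ as $\delta_{\lambda(t)}$. Then $\Delta=\{z^{-1}\mu(z)\mid z\in Z(\Gamma)\}$ is a central subgroup of $\Gamma\rtimes T$. Let $\Sigma$ be the Sylow $2$-subgroup of $\Gamma$ lying over $u_+(\F_q)$.

We call a $p$-group \emph{exceptional} if it has one of the following forms for some $p$-group $T$.
\begin{itemize}
\item[(A)] $E(q,m)\times T$, where $p$ is odd.
\item[(B)] $(M\oplus M)\rtimes_\chi T$, where $q=p\leq3$.
\item[(C)] The central product of $(M\oplus M)\rtimes_\chi3^{1+2}_+$ and $T$, where $q=9$ and the centre of $3^{1+2}_+$ is identified with a central subgroup of $T$.
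\item[(D)] $(\Sigma\rtimes T)/\Delta$, where $q\geq4$ is even.
\end{itemize}

\begin{lemma}\label{lemma:exceptional}
Let $P$ be exceptional. Then $P$ is a Sylow $p$-subgroup of a group $G$ in which some element of order $p$ in $Z(P)$ is conjugate to an element of $P-Z(P)$. Moreover, $P$ has class two if and only if $T$ has class at most two.
\end{lemma}

\begin{proof}
For type (A), take $G=((M\oplus M)\rtimes\SL_2(q))\times T$. For type (B), take $(M\oplus M)\rtimes(O^p(\SL_2(p))\rtimes T)$, with $T$ acting through $u_+\circ\chi$. The triple cover $K$ of $\SL_2(9)$ has Sylow $3$-subgroup $3^{1+2}_+$, and any two epimorphisms $3^{1+2}_+\to\F_9$ differ by an automorphism of $3^{1+2}_+$. So for type (C) we may take the central product of $(M\oplus M)\rtimes K$ and $T$. In these three cases the required elements are $(v,0)$ and $(0,v)$, for $0\neq v\in M$. For type (D), take $G=(\Gamma\rtimes T)/\Delta$ and the images of $u_+(v)$ and $u_-(v)$. The second is not central in $P$, by \eqref{eq:adjoint} and because the kernel of $\Gamma\to G$ lies in $Z(\Gamma)$.

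Let $Y$ be $M\oplus0$ for types (A) and (B), $(M\oplus0)Z(3^{1+2}_+)$ for type (C), and the image of $u_+(M)Z(\Gamma)$ for type (D). Then $Y\leq Z(P)$ and $P'\leq YT'$. In addition $T$ embeds in $P$, and $P=TC_P(T')$. The last assertion follows.
\end{proof}

\section{Quadratic action}
The next result belongs to a familiar circle of ideas: see \cite{Glauberman} for recognition theorems of this kind, and \cite{Timmesfeld} for the role of Jordan algebras. We include a proof of the version that we need.

\begin{proposition}\label{prop:quadratic}
Let $L$ be a group with $O_p(L)=1$, and let $U$ be an elementary abelian Sylow $p$-subgroup of order $q>1$ which is normal in every proper subgroup containing it. Let $V$ be a faithful $\F_pL$-module with
\[
[V,L]=V,\qquad C_V(L)=0,\qquad [V,U,U]=0.
\]
Then we can write $V=M\oplus M$ for an $\F_q$-vector space $M$, in such a way that $U=u_+(\F_q)$, and $L=\SL_2(q)$ if $q>2$. If $q=2$, then $L$ is dihedral of order $2r$ for an odd prime $r$.
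\end{proposition}

\begin{proof}
If $1\neq u\in U$, then $C_L(u)$ is a proper subgroup containing $U$, and so normalizes $U$. Since $U$ is abelian, it follows that distinct Sylow $p$-subgroups intersect trivially. Let $U^*$ be another Sylow $p$-subgroup and $1\neq h\in U^*$. Then $h$ does not normalize $U$, so $L=\langle U,h\rangle$. Hence $V=[V,U]+[V,h]$ and $C_V(U)\cap C_V(h)=0$. But $[V,U]\leq C_V(U)$ and $[V,h]\leq C_V(U^*)\leq C_V(h)$. So these inclusions are equalities, and $V=C_V(U)\oplus C_V(U^*)$.

Call the fixed space of a Sylow $p$-subgroup its \emph{axis}. We have shown that the axes of distinct Sylow $p$-subgroups are complementary, and that
\begin{itemize}
\item[(i)] a $p$-element which fixes a nonzero vector in the axis of a Sylow $p$-subgroup belongs to that subgroup.
\end{itemize}
Let $V_1,V_2$ be the axes of $U,U^*$. Then $U=u_+(\cA)$ and $U^*=u_-(\cB)$, where $\cA$ and $\cB$ are additive groups of maps $V_2\to V_1$ and $V_1\to V_2$ whose nonzero members are bijective. The element $u_+(a)u_-(b)$ permutes the axes, and sends $(v,0)$ to $((1+ab)v,bv)$. Therefore
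\begin{itemize}
\item[(ii)] if $a\in\cA$, $b\in\cB$ and $u_+(a)u_-(b)$ sends some nonzero vector of $V_1$ into $V_2$, then $ab=-1$.
\end{itemize}

If $q=2$, identify $V_2$ with $V_1$ using the nonzero element of $\cA$. The group $L$ is generated by two involutions, so it is dihedral of order $2r$ with $r$ odd. The hypothesis on proper subgroups makes $r$ prime.

Next let $q\geq4$ be even. The subgroup $O_{2'}(L)$ is generated by its centralizers of involutions in $U$. So it normalizes, and hence centralizes, $U$ and all its conjugates. Thus it is central in $L$. Now $N_L(U)$ is strongly embedded in $L$. By Bender's theorem \cite{Bender}, $L/O_{2'}(L)$ has a normal subgroup of odd index which is a simple group $\SL_2(2^n)$, $\operatorname{Sz}(2^n)$ or $\operatorname{PSU}_3(2^n)$. As $U$ is abelian and its conjugates generate $L$, we see that $L$ is a perfect central extension of $\SL_2(q)$ by a group of odd order. The Schur multiplier of $\SL_2(q)$ is a $2$-group, so $L\cong\SL_2(q)$.

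Choose this isomorphism so that $U,U^*$ correspond to the upper and lower unitriangular groups. Their elements with parameter $\alpha\in\F_q$ act on $V$ as $u_+(\theta(\alpha))$ and $u_-(\theta^*(\alpha))$, where $\theta$ and $\theta^*$ are additive. For $\alpha\neq0$, the product of the elements with parameters $\alpha$ and $\alpha^{-1}$ conjugates $U$ to $U^*$. So $\theta(\alpha)\theta^*(\alpha^{-1})=1$ by (ii). Identify $V_1$ and $V_2$ with one space $M$ so that $\theta(1)=1$. Put $w(\alpha)=u_+(\alpha)u_-(\alpha^{-1})u_+(\alpha)$ in $\SL_2(q)$. Then $\diag(\alpha,\alpha^{-1})=w(\alpha)w(1)$ acts on $V$ as $\diag(\theta(\alpha),\theta(\alpha)^{-1})$. Hence $\theta$ is a ring homomorphism and $\theta^*=\theta$, as required.

Now let $p$ be odd. Identify $V_1$ and $V_2$ with one space $M$ so that $1\in\cB$. Given $0\neq a\in\cA$, choose a simple $\F_p[a]$-submodule of $M$. We may view it as a field $k=\F_p(\alpha)$ on which $a$ acts as $\alpha$. The subgroup
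\[
X=\langle u_+(\cA\cap\F_p[a]),\,u_-(1)\rangle
\]
preserves $k\oplus k$, and induces a subgroup $\overline X$ of $\SL_2(k)$. Dickson's theorem \cite[2.8.4]{Gorenstein} says that $\langle u_+(\alpha),u_-(1)\rangle$ equals $\SL_2(k)$, except possibly when $|k|=9$, and that it always contains a copy of $\SL_2(p)$.

So $\overline X$ has noncommuting elements $\bar g,\bar h$ of order $p$ with $\bar g\bar h\bar g=\bar h\bar g\bar h$. Then $\bar g\bar h$ carries the fixed line of $\bar g$ to that of $\bar h$. Lift $\bar g,\bar h$ to $p$-elements $g,h$ of $X$. They lie in different Sylow $p$-subgroups, and since all of these are conjugate we may start again with $g\in U$ and $h\in U^*$. By (ii) we can now choose the identification so that $1\in\cA\cap\cB$. Conjugation by $u_+(1)u_-(-1)u_+(1)=\mat01{-1}0$ then shows that $\cA=\cB$.

With this normalization, $\overline X=\SL_2(k)$ for every nonzero $a\in\cA$. Indeed, if $|k|=9$ then $1$ and $\alpha$ span $k$, so $\overline X$ contains $u_+(k)$ and its conjugate $u_-(k)$. Lift $u_-(-\alpha^{-1})$ to a $p$-element of $X$. By (i) it is $u_-(b)$ for some $b\in\cA$, and by (ii) we have $b=-a^{-1}$. So $\cA$ is closed under inversion. It is also closed under squaring, because
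\[
a^2=a+\bigl((a-1)^{-1}-a^{-1}\bigr)^{-1}\qquad(a\neq0,1).
\]
Hence $\cA$ is a Jordan division algebra for the product $\frac12(ab+ba)$. By a theorem of Albert (see \cite{McCrimmon}), a finite Jordan division algebra of odd characteristic is a field. In particular $\cA$ is spanned by the Jordan powers of one element. These are its ordinary powers, so $\cA$ is a subfield of $\operatorname{End}(M)$, and $L=\langle U,U^*\rangle=\SL_2(\cA)$.
\end{proof}

\section{Local subgroups}
In this section $P$ is an admissible $p$-group. Our aim is the following result, which is the combination of Lemmas \ref{lemma:minimal}, \ref{lemma:odd} and~\ref{lemma:even} below.

\begin{proposition}\label{prop:local}
If $P$ is not resistant, then it is exceptional.
\end{proposition}

We shall use three standard facts about a $p$-group $X$. If a group $K=O^p(K)$ acts on $X$, then $[X,K,K]=[X,K]$. A $p'$-automorphism of $X$ which fixes all $x$ with $x^e=1$ is trivial \cite[IV.5.12]{Huppert}. Finally, $X$ has a characteristic subgroup of class at most two and exponent dividing $e$, on which every nontrivial $p'$-automorphism of $X$ acts nontrivially. We call this a \emph{detecting subgroup}. Its existence follows from Thompson's critical subgroup theorem: see \cite[5.3.13]{Gorenstein} and \cite[Theorem~2.1]{BGH}.

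Recall also that for $q\geq4$ the Schur multiplier of $\SL_2(q)$ has order $2$ if $q=4$, order $3$ if $q=9$, and is trivial otherwise \cite[V.25.7]{Huppert}.

\begin{lemma}\label{lemma:W}
Let $Z(P)\leq S\leq P$. Let $G$ be a group with Sylow $p$-subgroup $S$ which is generated by the conjugates of $S$. Put
\[
Q=O_p(G),\qquad K=O^p(G),\qquad W=[\Omega_1(Z(Q)),K],
\]
and suppose that $C_G(Q)\leq Q$. Then:
\begin{itemize}
\item[(a)] $[W,S]\leq Z(P)$, $C_G(W)=Q$, and $S/Q$ is elementary abelian;
\item[(b)] $[D,K]\leq W$ for each normal subgroup $D$ of $G$ of exponent dividing $e$;
\item[(c)] $N_P(S)$ normalizes $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
For $D$ as in (b), condition \eqref{star} gives $[D,S]\leq Z(P)\leq Z(Q)$. Conjugating, we obtain $[D,G]\leq Z(Q)$.

A $p'$-element which centralizes $W$ centralizes $\Omega_1(Z(Q))$, and hence $Z(Q)$. By the previous paragraph it centralizes a detecting subgroup of $Q$. So it centralizes $Q$, and is trivial. Thus $C_G(W)$ is a normal $p$-subgroup, and equals $Q$. Taking $D=W$ gives $[W,S]\leq Z(P)$. So $S/Q$ acts faithfully and quadratically on $W$, and (a) follows.

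For (b), put $B=[D,K]\leq D\cap Z(Q)$. If $x\in B$ and $s\in S$, then $[x,s]$ is central in $P$ and $s^p\in Q$. Hence $[x^p,s]=[x,s^p]=1$. So $S$, and therefore $G$, centralizes $B^p$. As $B=[B,K]$ is abelian, we get $B^p=[B^p,K]=1$. Therefore $B=[B,K]\leq W$.

For (c), let $g\in N_P(S)$. Both $W$ and $W^g$ are elementary abelian and normal in $S$, and $[W,W^g]\leq W\cap Z(P)$. So $WW^g$ has exponent dividing $e$. It contains $[w,g]$ for each $w\in W$, whence $[W,g]\leq Z(P)$ by \eqref{star}. So $g$ normalizes $WZ(P)$, and with it $C_S(WZ(P))=Q$.
\end{proof}

\begin{lemma}\label{lemma:minimal}
Suppose that $P$ is not resistant. Then $P$ is a non-normal Sylow $p$-subgroup of a group $G$ such that $C_G(O_p(G))\leq O_p(G)$, and such that $P$ is normal in every proper subgroup of $G$ containing it.
\end{lemma}

\begin{proof}
By Alperin's fusion theorem \cite[I.3.5]{AKO}, some saturated fusion system $\mathcal F$ on $P$ has a fully normalized, centric and radical subgroup $Q<P$. Put $S=N_P(Q)$. The model theorem \cite[I.4.9]{AKO}, applied to $N_{\mathcal F}(Q)$, provides a group with Sylow $p$-subgroup $S$ in which $Q$ is normal, contains its centralizer, and has quotient $\Out_{\mathcal F}(Q)$. Let $G_1$ be the normal closure of $S$ in this group. Then $O_p(G_1)=Q$, since $Q$ is radical. Lemma~\ref{lemma:W}(c) gives $N_P(S)=S$, so $S=P$. Now take $G\leq G_1$ minimal subject to containing $P$ as a non-normal subgroup, and note that $Q\leq O_p(G)$.
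\end{proof}

For the rest of the section, let $G$ be as in Lemma~\ref{lemma:minimal}. The conjugates of $P$ generate $G$, for otherwise $P$ would be characteristic in its normal closure. So Lemma~\ref{lemma:W} applies with $S=P$, and we keep its notation $Q,K,W$. Put
\[
L=G/Q,\qquad U=P/Q,\qquad W_0=C_W(K),\qquad V=W/W_0.
\]
Coprime action shows that $[V,K]=V$ and $C_V(K)=0$, and that a $p'$-element which centralizes $V$ centralizes $W$. Hence $L$ is faithful on $V$, and Proposition~\ref{prop:quadratic} applies. We take $q$ and $M$ from there.

\begin{lemma}\label{lemma:small}
If $p\leq3$, then $[Q,K]=W$.
\end{lemma}

\begin{proof}
The elements $x\in Q'$ with $x^e=1$ are central in $P$. They therefore form a normal subgroup of $G$ which is centralized by $G$. It follows that $K$ centralizes $Q'$.

Put $Q_i=\{x\in Q\mid x^{p^i}\in Q'\}$ and $N_i=[Q_i,K]$. Then $N_0=1$, and $N_i=[Q,K]$ for large $i$. Assuming that $N_{i-1}\leq W$, we show that $N=N_i$ lies in $W$. Note that $N=[N,K]\leq K$. Since $Q/Q'$ is abelian, both $N'$ and $N^p$ lie in $N_{i-1}Q'\leq WQ'$, which centralizes $N$. So $N'$ is central in $N$ and of exponent dividing $p$. Hence $\phi(x)=x^e$ is a $G$-equivariant endomorphism of $N$, and $\phi(N)=[\phi(N),K]$. By Lemma~\ref{lemma:W}(b) it is enough to show that $\phi(N)=1$.

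If $p=2$ then $\phi(N)\leq Q'$, and we are done. If $p=3$ then $\phi(N)\leq[WQ',K]=W$. For $x\in N$ and $s\in P$ we get $[x,s,s]^3=[x^3,s,s]=1$, so $[x,s,s]\in Z(P)$ by admissibility. Write $Q/Q'$ additively. Since $s^3\in Q$, the image $\bar x$ of $x$ satisfies
\[
0=(s^3-1)\bar x=3(s-1)\bar x+3(s-1)^2\bar x+(s-1)^3\bar x=3(s-1)\bar x.
\]
So $P$, and hence $G$, centralizes $\phi(N)Q'/Q'$. Thus $\phi(N)=[\phi(N),K,K]=1$.
\end{proof}

\begin{lemma}\label{lemma:odd}
If $p$ is odd, then $P$ is of type \textup{(A)}, \textup{(B)} or \textup{(C)}.
\end{lemma}

\begin{proof}
Here $L=\SL_2(q)$. Let $z\in G$ be an involution mapping to $-1$. Then $W=[W,z]\times W_0$, and both factors are normal in $G$. As $W=[W,K]$, we deduce that $W_0=1$. So $W=M\oplus M$ is inverted by $z$. Put
\[
G_0=C_G(z),\qquad P_0=P\cap G_0,\qquad T=Q\cap G_0,\qquad K_0=O^p(G_0).
\]
The Frattini argument gives $G=QG_0$. Hence $P=QP_0$ and $G_0/T\cong L$, and the conjugates of $P_0$ generate $G_0$.

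Let $D$ be a detecting subgroup of $T$. By \eqref{star} we have $[D,P_0]\leq\Omega_1(Z(P))$, and so $[D,G_0]\leq\Omega_1(Z(Q))$. Then $[D,K_0]=[D,K_0,K_0]\leq W\cap T=1$, which shows that $K_0$ centralizes $T$. If $q>3$, it follows that $G_0=K_0T$ and that $K_0$ is a perfect central extension of $L$. So either $K_0\cong L$, or $q=9$ and $K_0$ is the triple cover.

We claim that $[Q,z]=W$. For $p=3$ this follows from Lemma~\ref{lemma:small}. For $p\geq5$, let $N/W$ be a detecting subgroup of $Q/W$. Then $N$ is normal in $G$ and has class at most three. The Lazard correspondence \cite[Ch.~10]{Khukhro} turns $N$ into a Lie ring on which $G$ acts, with powers becoming multiples and normal subgroups corresponding to ideals. Let $N^-$ be the $(-1)$-eigenspace of $z$. It is a $K_0$-module, and $pN^-\subseteq W\subseteq N^-$. The elements of $N$ killed by $p$ form a normal subgroup of $G$. So if $x\in N^-$ and $px=0$, then $x^{-2}=[x,z]\in W$ by Lemma~\ref{lemma:W}(b), and hence $x\in W$.

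Let $s\in P\cap K_0$ have order $p$, and let $\sigma$ be the endomorphism $s-1$ of $N^-$. From $\sigma^2W=0$ we obtain in turn $p\sigma^2=0$, $\sigma^2N^-\subseteq W$ and $\sigma^4=0$. Since $p\geq5$,
\[
0=(1+\sigma)^p-1=p\sigma+\tbinom p2\sigma^2+\tbinom p3\sigma^3=p\sigma.
\]
Thus $s$ centralizes $pN^-$. The conjugates of $s$ generate $K_0$, which contains $z$. Therefore $pN^-=0$ and $N^-=W$. So $z$ centralizes $N/W$, and hence $Q/W$. This proves the claim.

Consequently $Q=W\times T$ and $P=W\rtimes P_0$. If $q=3$, this is of type (B). If $q>3$ then $P_0=(P\cap K_0)T$, and $P$ is of type (A) or (C) according as $K_0\cap T$ is trivial or not.
\end{proof}

\begin{lemma}\label{lemma:even}
If $p=2$, then $P$ is of type \textup{(B)} or \textup{(D)}.
\end{lemma}

\begin{proof}
Suppose first that $q=2$, so that $L$ is dihedral of order $2r$. Let $C\leq G$ have order $r$. Then $K\leq QC$, so $W=[W,C]$ and $C_W(C)=1$. In particular $W=V$. By Lemma~\ref{lemma:small} we have $Q=W\times C_Q(C)$. The Frattini argument now gives $G=W\rtimes N_G(C)$, and so $P=W\rtimes N_P(C)$ is of type (B).

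From now on $q\geq4$. Then $G=KQ$, the group $K$ is perfect, and $W_0\leq Z(G)$. We use the following values \cite{Bell}: the space $H^1(L,\F_q^2)$ has dimension one over $\F_q$, while $H^2(L,\F_q^2)$ has dimension one for $q\geq8$ and vanishes for $q=4$. We show in four steps that $G\cong(\Gamma\rtimes T)/\Delta$.

\smallskip
\emph{Step 1: $K\cap Q=WZ(K)$ and $Z(K)\leq Z(G)$, and $\overline K=K/Z(K)$ is an extension of $V$ by $L$.}
By Lemma~\ref{lemma:small}, $K/W$ is a perfect central extension of $L$. If $K\cap Q=W$, put $\zeta=1$. Otherwise $K/W\cong\SL_2(5)$ and $(P\cap K)/W\cong Q_8$. So $K\cap Q=W\langle\zeta_1\rangle$ for some $\zeta_1\in P'$ with $\zeta_1^2\in W$. Admissibility gives $\zeta_1\in Z(P)\leq Z(Q)$. Let $\zeta$ be the product of the conjugates of $\zeta_1$ over a transversal to $P$ in $G$. Then $\zeta\in Z(G)$, and $\zeta W=\zeta_1W$ because $|G:P|$ is odd. In both cases $Z=W_0\langle\zeta\rangle$ is central in $G$, with $K\cap Q=WZ$ and $WZ/Z\cong V$. As $K/Z$ has trivial centre, $Z=Z(K)$.

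\smallskip
\emph{Step 2: $\overline K\cong\overline\Gamma$ for a suitable ring $R$.}
The group $\GL(M)$ is transitive on the nonzero elements of $H^2(L,V)=H^2(L,\F_q^2)\otimes_{\F_q}M$. So up to isomorphism there is at most one nonsplit extension of $V$ by $L$, and there is none if $q=4$. Let $m=\dim M$, and let $A$ be the Galois ring of characteristic $4$ and order $q^2$. Each of the rings
\[
\F_q[t_1,\ldots,t_m]/(t_1,\ldots,t_m)^2,\qquad
A[t_2,\ldots,t_m]/(2,t_2,\ldots,t_m)^2
\]
has a maximal ideal of dimension $m$, which we identify with $M$. For the first ring, $\overline\Gamma$ is split. It remains to check that $\overline\Gamma$ is nonsplit for the second when $q\geq8$.

Taking the lower left entry defines a homomorphism $\Sigma/Z(\Gamma)\to M$. If $g\in\Sigma$ lies over $u_+(a)$ with $a\neq0$, and has lower left entry $c$, then its trace is $2+ac$. By the Cayley--Hamilton theorem, $g^2$ is scalar only if $c=a^{-1}\cdot2$. Since $2\neq0$ in $M$, a splitting would force $(1+a)^{-1}=1+a^{-1}$, that is $a^2+a+1=0$, for every $a\in\F_q-\F_2$. This is impossible for $q\geq8$.

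\smallskip
\emph{Step 3: the isomorphism $\overline\Gamma\to\overline K$ lifts to an epimorphism $\pi\colon\Gamma\to K$.}
Identify $\overline\Gamma$ with $\overline K$, and put $Y=O^2(\Gamma\times_{\overline K}K)$. Then $Y$ is perfect, and projects onto both $\Gamma$ and $K$. The subgroup $B=O_2(Y)$ has quotient $L$. It is abelian, as $O_2(\Gamma)$ and $O_2(K)$ are. Put $B_1=[B,Y]$, and let $\nu$ be the order of the Schur multiplier of $L$. Then $|B:B_1|\leq\nu$. The $L$-module $B_1=[B_1,Y]$ maps onto $V$, and the kernel $B_0$ is a trivial module. From the exact sequence
\[
H_1(L,V)\longrightarrow B_0\longrightarrow H_0(L,B_1)=0
\]
and the self-duality of $V$ we get $|B_0|\leq|H^1(L,V)|=|M|$. So $|Y|\leq\nu|M||V||L|=|\Gamma|$. Hence $Y\to\Gamma$ is an isomorphism, and the other projection gives $\pi$.

\smallskip
\emph{Step 4: construction of $T$.}
The automorphisms of $\overline\Gamma$ which are trivial on $V$ and on $\overline\Gamma/V$ form a group isomorphic to $Z^1(L,V)$, of order $|V||M|$. It contains the products $c_v\delta_r$, where $c_v$ is conjugation by $v\in V$, and $r\in M$. These products are distinct. For if a matrix congruent to $1$ modulo $M$ centralizes $\overline\Gamma$, then it centralizes the perfect group $\SL_2(R)$, and so is scalar. Hence each automorphism in the group is uniquely of the form $c_v\delta_r$.

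Every element of $Q$ induces such an automorphism of $\overline K$. Let $T$ be the subgroup of those $t\in Q$ which induce some $\delta_r$, and put $\lambda(t)=r$. Then $Q=WT$, so $G=KT$. By Step~1 we have $T\cap K=Z(K)\leq Z(T)\cap\ker\lambda$. The homomorphisms $\pi\circ\delta_{\lambda(t)}$ and $c_t\circ\pi$ agree modulo $Z(K)$. As $\Gamma$ is perfect, they are equal. So $\pi$ and the inclusion of $T$ define an epimorphism $\Gamma\rtimes T\to G$. Its kernel is $\Delta$, where $\mu$ is the restriction of $\pi$ to $Z(\Gamma)=\pi^{-1}(Z(K))$. Therefore $P$ is of type (D).
\end{proof}

\section{Stable elements}
The ring $I(P)$ of universally stable elements \cite{EP} is the intersection of the images of $\Res^G_P$, taken over all groups $G$ with Sylow $p$-subgroup $P$. By considering semidirect products of $P$ with $p'$-groups one obtains Ogawa's inclusion \cite[Lemma~3.2]{GM}:
\begin{equation}\label{eq:Ogawa}
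I(P)\subseteq H^*(P)^{O^p(\Out(P))}.
\end{equation}
Equality holds for every Swan group, because $N_G(P)$ acts on $H^*(P)$ through a $p'$-subgroup of $\Out(P)$. To detect strict inclusion we adapt the Chern class argument of \cite[Lemma~3.4]{GM}.

\begin{lemma}\label{lemma:Chern}
Let $P$ be a Sylow $p$-subgroup of $G$, and let $C$ be a characteristic subgroup of $P$. Suppose that $x\in C$ and $y\in P-C$ have order $p$ and are conjugate in $G$. Then some $\Aut(P)$-invariant class $\eta\in H^*(P)$ has no positive power in the image of $\Res^G_P$. In particular \eqref{eq:Ogawa} is strict, and $P$ is not a Swan group.
\end{lemma}

\begin{proof}
Let $|P:C|=p^{k+1}$, and let $\rho$ be the inflation to $P$ of the complex regular representation of $P/C$. Its character is $\Aut(P)$-invariant, and hence so is the mod-$p$ Chern class $\eta=c_{(p-1)p^k}(\rho)$. As $\rho$ is trivial on $\langle x\rangle$, the class $\eta$ vanishes there. On $\langle y\rangle$, the representation $\rho$ is a sum of $p^k$ regular representations. Its total Chern class is then
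\[
\prod_{j\in\F_p}(1+j\beta)^{p^k}=1-\beta^{(p-1)p^k},
\]
where $\beta$ generates $H^2(\langle y\rangle)$. So no power of $\eta$ vanishes on $\langle y\rangle$. But a class from $G$ which vanishes on $\langle x\rangle$ must vanish on $\langle y\rangle$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{theorem:main}
Let $p$ be any prime, and let $P$ be a $p$-group of class two or, more generally, an admissible $p$-group. The following are equivalent:
\begin{enumerate}
\item $P$ is resistant;
\item $P$ is a Swan group;
\item $I(P)=H^*(P)^{O^p(\Out(P))}$;
\item $P$ is not exceptional.
\end{enumerate}
For $p\geq5$, they hold if and only if $P$ has no direct factor $E(q,m)$. For every $p$, the groups of class two which are not Swan groups are precisely those of types \textup{(A)--(D)} with $T$ of class at most two.
\end{theorem}

\begin{proof}
The Cartan--Eilenberg stable elements theorem shows that (1) implies (2), and we saw above that (2) implies (3). Lemmas \ref{lemma:exceptional} and~\ref{lemma:Chern}, with $C=Z(P)$, show that (3) implies (4). By Proposition~\ref{prop:local}, (4) implies (1). Only type (A) exists for $p\geq5$, and the last assertion follows from Lemma~\ref{lemma:exceptional}.
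\end{proof}

\begin{corollary}\label{coroll:cyclic}
Let $P$ be a $p$-group with $P'$ cyclic. If $p=2$, assume that the elements of order four in $P'$ are central in $P$. Then $P$ is resistant unless
\[
P\cong\bigl((C_p\times C_p)\rtimes C_{p^k}\bigr)\times A,
\]
where the action is nontrivial, $A$ is abelian, and $k=1$ if $p\geq5$. None of these exceptions is a Swan group.
\end{corollary}

\begin{proof}
The group $P$ is admissible. If it is exceptional, then $P'$ has a section isomorphic to $M$. So $|M|=p$, and $P$ is of type (A) or (B). Then $P'\cong M\times T'$, so $T$ is abelian. For type (B), choose a basis of $T$, and let $t$ have least order among the basis elements outside $\ker\chi$. Multiplying the other such basis elements by powers of $t$, we obtain $T=\langle t\rangle\times A$ with $A\leq\ker\chi$. Conversely, all the listed groups are exceptional.
\end{proof}

If $\Phi(P)$ has order $p$, then $k=1$ and $A$ is elementary abelian, which is the theorem of Stancu. If $P$ is extraspecial then $A=1$ too, and we recover the theorem of Green and Minh.

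For odd $p$, conditions (2) and (3) are equivalent for all $p$-groups. The proof combines Lemma~\ref{lemma:Chern} with two known ideas: testing normality on a central series \cite{Stancu06}, and using a detecting subgroup to reduce to elements of order $p$ \cite{BGH}.

\begin{theorem}\label{theorem:stable}
Let $p$ be odd and let $P$ be any $p$-group. Then $P$ is a Swan group if and only if $I(P)=H^*(P)^{O^p(\Out(P))}$. More precisely, if $P$ is a Sylow $p$-subgroup of $G$ and every $\Aut(P)$-invariant class has a positive power in the image of $\Res^G_P$, then $N_G(P)$ controls $p$-fusion in $G$.
\end{theorem}

\begin{proof}
It suffices to prove the second statement. By Lemma~\ref{lemma:Chern}, two elements of order $p$ in $P$ which are conjugate in $G$ lie in the same subgroups $Z_i(P)$. If $N_G(P)$ does not control fusion, then by Alperin's theorem some $Q<P$ is centric and radical in the fusion system of $G$. Let $D$ be a detecting subgroup of $Q$. It has exponent $p$, so $N_G(Q)$ normalizes each $D_i=D\cap Z_i(P)$. The elements of $\Aut_G(Q)$ which centralize every $D_{i+1}/D_i$ form a normal $p$-subgroup, and this contains $\Aut_P(Q)$. Since $Q$ is radical, $N_P(Q)$ induces only inner automorphisms of $Q$. Since $Q$ is centric, this means that $N_P(Q)=Q$, a contradiction.
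\end{proof}

For $p\geq5$, a directly indecomposable non-Swan group of class two and order $p^n$ is some $E(q,m)$ with $q^{2m+1}=p^n$. There are fewer than $n$ of these. A count in the manner of Higman \cite{Higman} shows how different class three is.

\begin{proposition}\label{prop:three}
Let $p\geq5$. For large $n$ there are at least $p^{n^3/54-O(n^2)}$ isomorphism types of directly indecomposable groups of order $p^n$ and class three which are not Swan groups.
\end{proposition}

\begin{proof}
Put $m=\lfloor n/3\rfloor$ and $k=n-2m-1$. Let $M$ be an $\F_p$-space with basis $x_1,\ldots,x_m$, let $J$ be a subspace of codimension $k$ in the symmetric square $S^2M$, and put $N=S^2M/J$. Make $(M\otimes\F_p^2)\oplus N$ into a Lie algebra with $N$ central by setting
\[
[x\otimes v,\,y\otimes w]=\det(v,w)\,xy+J.
\]
The product $a+b+\frac12[a,b]$ turns it into a group $Q$, on which $\SL_2(p)$ acts. Let $u=u_+(1)$. Then $P_J=Q\rtimes\langle u\rangle$ has order $p^n$, and is a Sylow $p$-subgroup of $Q\rtimes\SL_2(p)$. Write $v_1,v_2$ for the standard basis of $\F_p^2$. The elements $x_1\otimes v_1\in P_J'$ and $x_1\otimes v_2\notin P_J'$ have order $p$ and are conjugate. So $P_J$ is not a Swan group, by Lemma~\ref{lemma:Chern}.

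Put $g_i=x_i\otimes v_2$. Up to a fixed sign, $[g_i,u,g_j]$ equals $x_ix_j+J$. Hence $P_J$ has class three, with $[P_J',P_J]=N$ and $P_J/N=E(p,m)$. The group $E(p,m)$ has no nontrivial abelian direct factor, since its centre is its derived subgroup. It is not a direct product of two nonabelian groups, since it has an abelian maximal subgroup. So it is directly indecomposable, and therefore $P_J$ is too.

The subspace $J$ can be recovered from the tuple $(u,g_1,\ldots,g_m)$, as the space of relations among the $[g_i,u,g_j]$. So each isomorphism type arises from at most $p^{n(m+1)}$ subspaces. There are at least $p^{k(m(m+1)/2-k)}$ choices for $J$, and the estimate follows.
\end{proof}

\begin{remark}
For $p=2$, the elements of order four cannot be omitted from the definition of admissibility. The quaternion group $Q_{16}$ has a unique involution, so it is not exceptional. But it is a self-normalizing Sylow $2$-subgroup of the perfect group $\SL_2(7)$, so it is not a Swan group. The same example shows that the proof of Theorem~\ref{theorem:stable} breaks down for $p=2$. We do not know whether equality in \eqref{eq:Ogawa} characterizes Swan groups among the $2$-groups which are not admissible.
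\end{remark}

\end{document}
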